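# On-shell rescattering and the order-$\alpha_s^5$ hadronic decay of fully charm tetraquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the light hadron decays of the $0^{++}$ and $2^{++}$ fully charm tetraquarks at order $\alpha_s^5$. Inside the three-parton phase space, an exchanged gluon, light quark or charm quark can go on shell. This produces a nonlocal term of relative order $\alpha_s/v$, which is missing from the existing next-to-leading order (NLO) calculation and which we obtain in closed form. The same singularities fix the $i0$ prescription of one master integral and change all four local NLO coefficients. At $\mu=m_H$, the local correction changes from $-26\%$ to $+25\%$ for $2^{++}$ and from $+174\%$ to $+291\%$ for $0^{++}$. The negative $2^{++}$ width found earlier at $\mu=m_H/2$ becomes positive.

## 1 Introduction

The structures seen by LHCb, ATLAS and CMS in the $J/\psi$-pair spectrum are the leading candidates for fully charm tetraquarks $T_{4c}$, and the CMS angular analysis favours $J^{PC}=2^{++}$ [1]. Their annihilation can be studied in nonrelativistic QCD (NRQCD) [2], which expands in $\alpha_s$ and the charm velocity $v$.

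The decay into light hadrons (LH) was computed at leading order (LO) by Sang, Wang, Zhang and Feng [3]. NLO corrections are known for hadroproduction [4], the diphoton decay [5] and the radiative decays [6]. The most accurate LH result we know of is the NLO calculation of Wang, Zhao and Zhu [7]. They multiply each LO short-distance coefficient (SDC) by a correction $(\alpha_s/\pi)X_i$, with $i=1,2,\mathrm{mix}$ for $0^{++}$ and $i=3$ for $2^{++}$.

That result cannot be complete. For one mixture of the two $0^{++}$ colour configurations the LO amplitude vanishes, so the order-$\alpha_s^5$ width is a pure real-emission rate and must be positive. In Ref. [7] it is proportional to
$$X_1+X_2-2X_{\rm mix}=10.09-14.68\,n_l ,$$
which is negative for $n_l\ge1$ light flavours.

The reason is that part of the tetraquark can annihilate into real partons, one of which then annihilates the remainder at a distance $r\sim1/(m_cv)$. In this work we show that
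$$\Gamma=\Gamma_{\rm LO}+\Gamma_{\rm nl}+\Gamma_{\rm loc},\qquad \Gamma_{\rm nl}\sim\frac{\alpha_s}{v}\Gamma_{\rm LO},\qquad \Gamma_{\rm loc}\sim\alpha_s\Gamma_{\rm LO}.\tag{1}$$
We calculate the nonlocal term $\Gamma_{\rm nl}$, Eqs. (22) and (23), and correct the local term $\Gamma_{\rm loc}$, Eqs. (27) and (28). For $\alpha_s\sim v$, the nonlocal term is of the same order as the LO width.

Physical-region singularities of this kind go back to Peierls, and Melnikov and Serbo showed that the finite size of a source regulates them [8]. The resulting $\langle1/r^2\rangle$ is familiar from Glauber's treatment of the deuteron [9]. We apply these ideas to a four-quark bound state. The effect differs from the soft-gluon breakdown of factorization found for two quarkonia in Ref. [10].

Sec. 2 derives the factorization formula and Sec. 3 its coefficients. Sec. 4 gives numerical results, and Sec. 5 concludes.

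## 2 Formalism

As in Refs. [3,7], LH means the two- and three-parton cuts. Four-parton states, in which the two $c\bar c$ pairs annihilate independently, are excluded. We take the two-parton cut, including its factorization into local matrix elements, from Refs. [4,7].

We write $m=m_c=m_H/4$ and use units $2m=1$, so a pair at rest has momentum $p=(1,\mathbf 0)$. The initial spinors are $(\xi,0)$ for $c$ and $(0,\eta)$ for $\bar c$, and $\Gamma=\int d\Phi_n|\mathcal M|^2$. The tetraquark has no orbital angular momentum and a real wave function.

**Matrix elements.** Every diagram has two charm lines, each joining a $c$ to a $\bar c$. It is therefore built from
$$\Phi[X,Y]=\langle0|(\chi^\dagger X\psi)(\chi^\dagger Y\psi)|T_{4c}\rangle,$$
where $X=X_s\otimes X_c$ and $Y=Y_s\otimes Y_c$ are spin–colour matrices. Let $s_\pm={\rm Tr}X_s{\rm Tr}Y_s\pm{\rm Tr}X_sY_s$, and define $c_\pm$ in the same way for colour. With all fields at one point,
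$$\Phi_{0^{++}}=\frac{\phi_6}{2}s_-c_++\frac{\phi_3}{6}s_+c_-,\qquad \Phi_{2^{++}}=\frac{\phi_2}{2}\,\epsilon_{ij}{\rm Tr}(X_s\sigma^i){\rm Tr}(Y_s\sigma^j)\,c_-.\tag{2}$$
Here $\sqrt6\phi_6$, $\phi_3$ and $\sqrt3\phi_2$ are the diquark-basis wave functions at the origin, and $\epsilon_{ij}$ is the unit polarization tensor. For $0^{++}$ we set $\epsilon_{ij}=\delta_{ij}$ below. The LO widths are [3]
$$\Gamma_{\rm LO}^{0^{++}}=\frac{\pi^3\alpha_s^4}{m^8}\frac{(11\phi_6+9\phi_3)^2}{36},\qquad \Gamma_{\rm LO}^{2^{++}}=\frac{\pi^3\alpha_s^4}{m^8}\frac{196}{45}\Big(1+\frac{48}{49}n_l\Big)\phi_2^2.\tag{3}$$
The LO SDCs of Ref. [7] are four times those of Ref. [3]. We use only ratios to LO, where this factor drops out.

With the two bilinears a distance $r$ apart, define $F_1(r)$, $F_8(r)$ and $F_V(r)$ by
$$F_1=\tfrac19\Phi[1,1],\qquad F_8\delta^{ab}=\tfrac53\Phi[T^a,T^b],\qquad F_V\epsilon_{ij}\delta^{ab}=-\Phi[\sigma^iT^a,\sigma^jT^b].\tag{4}$$
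At $r=0$, Eq. (2) gives
$$0^{++}:\ \ F_1=\frac{4\phi_6+2\phi_3}{3},\quad F_8=\frac{5(\phi_6-\phi_3)}{6},\quad F_V=\frac{3\phi_6+\phi_3}{6};\qquad 2^{++}:\ \ F_{1,8}=0,\quad F_V=\phi_2.\tag{5}$$

If only one antiquark is displaced by $r$, the Pauli principle preserves the form of Eq. (2), with $\phi\to\phi(r)$. For this configuration we define
$$h(r)=\frac{75\phi_6+\phi_3}{36}\quad(0^{++}),\qquad h(r)=\frac{11}{12}\phi_2\quad(2^{++}).\tag{6}$$

**Singular lines.** The parton energies obey $x_1+x_2+x_3=2$, and $d\Phi_3=dx_1dx_2/(32\pi^3)$. Each internal line of a tree diagram carries momentum $Np/2$ or $Np/2-k_i$, where $N$ counts the heavy legs on one side of it. It is a charm line when $N$ is odd.

The lines $Np/2$ are far off shell. For $Np/2-k_i$ with $N=1,2,3,4$, the denominators are
$$-x_i,\qquad1-2x_i,\qquad2-3x_i,\qquad4(1-x_i).$$
The first and last give the usual soft and collinear singularities. The other two vanish inside phase space:

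- At $x_i=1/2$, one pair annihilates into $gg$ or $q\bar q$, and one of these partons hits the other pair.
- At $x_i=2/3$, the process $cc\bar c\to cg$ is followed by annihilation of the fast $c$ with the remaining $\bar c$, or the charge conjugate occurs. The first step is the analogue of ${\rm Ps}^-\to e^-\gamma$ [11].

Two lines of one tree must split the external legs in compatible ways. For different partons, two $N=3$ lines are incompatible, and so are an $N=3$ and an $N=2$ line, because the heavy legs would overlap. Two $N=2$ lines are compatible, but are on shell together only at a boundary point such as $x_1=x_2=1/2$.

We write $i\mathcal M=ig^5T^a\mathcal A$ for $q\bar qg$ and $i\mathcal M=g^5f^{abc}\mathcal A$ for $ggg$. The residues are defined by
$$\mathcal A\simeq\frac{R}{1-2x+i0},\qquad\mathcal A\simeq\frac{\tilde R}{2-3x+i0}.$$

**Factorization near a line.** Restore the small heavy-quark momenta, and let $\mathbf q$ be conjugate to $\mathbf r$. The singular denominator becomes proportional to $\Delta+a+i0$, where $a=\mathbf n\cdot\mathbf q+O(v^2)$ and $\mathbf n$ is the parton direction. With $\tau\in[0,1]$ the position along the line,
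$$1-2x=\Delta,\quad dx_1dx_2=\tfrac14d\Delta\,d\tau;\qquad\text{or}\qquad2-3x=\tfrac43\Delta,\quad dx_1dx_2=\tfrac8{27}d\Delta\,d\tau.$$

The conjugate amplitude has an independent momentum $\mathbf q'$. The spin-summed numerator $\mathcal N$ is real and smooth. Partial fractions give
$${\rm Re}\int\frac{d\Delta\ \mathcal N(\Delta)}{(\Delta+a+i0)(\Delta+a'-i0)}=2\pi^2\mathcal N(-a)\,\delta(a-a')+\frac{\mathcal H(a')-\mathcal H(a)}{a-a'},\tag{7}$$
where $\mathcal H(a)={\rm PV}\int d\Delta\,\mathcal N/(\Delta+a)$.

The second term is smooth in the small momenta. It tends to the Hadamard finite part of $\int d\Delta\,\mathcal N/\Delta^2$ and multiplies $\Phi(0)^2$. This is the term found by dimensional regularization with static quarks.

The first term is of order $1/v$. Folding it with the wave functions gives
$$2\pi\mathcal N(0)\int_0^\infty dr\,\Phi(r)^2=2\pi\mathcal N(0)\int d^3r\,\frac{\Phi(r)^2}{4\pi r^2}.$$
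Its first correction is odd under reversal of all small momenta, while the wave functions are even. It therefore leaves no remainder of order $v^0$.

Including phase space, we obtain
$$\Gamma_{\rm nl}=K\int_0^\infty dr\int_0^1d\tau\Big[\frac18\sum|R|^2+\frac1{12}\sum|\tilde R|^2\Big],\qquad K=\frac{\pi^3\alpha_s^5}{m^7}.\tag{8}$$
The residues are evaluated with the wave functions at separation $r$. The sums cover lines, flavours, colours and polarizations, and include symmetry factors and the average over the tetraquark spin.

## 3 Analytical calculations of SDCs

Each real gluon has $k=E(1,\mathbf n)$ and a spatial polarization $\mathbf e\perp\mathbf n$. We write $\tilde{\mathbf e}=\mathbf n\times\mathbf e$. The two diagrams in which a pair couples to this gluon (colour $a$) and to a gluon field $j^\mu$ (colour $b$) sum to
$$g^2\eta^\dagger\Big(\mathbf j\cdot\tilde{\mathbf e}\,\{T^a,T^b\}-i\big[(\mathbf j\cdot\mathbf n-j^0)\,\boldsymbol\sigma\cdot\mathbf e-(\mathbf j\cdot\mathbf e)\,\boldsymbol\sigma\cdot\mathbf n\big][T^b,T^a]\Big)\xi.\tag{9}$$

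A spin-triplet pair also annihilates into one gluon, with polarization $g\,\eta^\dagger\boldsymbol\sigma T^b\xi$. Adding the three-gluon-vertex diagram multiplies the second term of Eq. (9) by $1-2E=(p-k)^2$. This turns the adjacent massless propagator into a massive one, so the triplet pair couples like a massive Yang–Mills boson.

The factorization of Ref. [12] then applies. The amplitude for $Q+\text{pair}^b\to Q+g^a$ is the abelian Compton amplitude times
$$\frac{u'\,T^aT^b+s'\,T^bT^a}{s'+u'},\qquad s'=s-m_Q^2,\quad u'=u-m_Q^2.\tag{10}$$

### 3.1 Gluon exchange

Only spin-singlet pairs decay into two real gluons, so gluon exchange contributes only to $0^{++}$.

For $ggg$ we need the amplitude of a spin-singlet pair with three outgoing gluons, one of which will have negative energy. The diagram with three emissions from the charm line, together with Eq. (9), gives $-g^3\sum_{\rm perms}T^1T^2T^3A(1,2,3)$, where
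$$A(1,2,3)=\mathbf e_1\cdot(\mathbf e_2\times\mathbf e_3)+\tilde{\mathbf e}_1\cdot(\mathbf e_2\times\tilde{\mathbf e}_3)+\frac{\tilde{\mathbf e}_1\cdot\mathbf j_{23}}{s_{23}}+\frac{\tilde{\mathbf e}_3\cdot\mathbf j_{12}}{s_{12}}.$$
Here $s_{ij}=1-2E_k$ and
$$\mathbf j_{23}=(\mathbf e_2\cdot\mathbf e_3)(\mathbf k_2-\mathbf k_3)+2(\mathbf k_3\cdot\mathbf e_2)\mathbf e_3-2(\mathbf k_2\cdot\mathbf e_3)\mathbf e_2.$$

As polarizations take the normal $\mathbf N$ to the decay plane and $\mathbf t_i=\mathbf N\times\mathbf n_i$. Define
$$B=\mathbf N\cdot(\mathbf k_1\times\mathbf k_2),\qquad S_2=s_{12}s_{23}+s_{23}s_{13}+s_{13}s_{12},\qquad S_3=s_{12}s_{23}s_{13}=4B^2.$$
Only an odd number of normal polarizations contributes:
$$A_{NNN}=B\Big[\frac1{E_1E_3}-\frac2{E_1s_{23}}-\frac2{E_3s_{12}}\Big],\qquad A_{tNt}=B\Big[\frac1{E_1E_3}+\frac2{E_3s_{23}}+\frac2{E_1s_{12}}\Big],$$
$$A_{Ntt}=\frac{B}{E_1E_2E_3}\Big[E_1-E_3+\frac{1-S_2}{2s_{23}}+\frac{2E_1E_3}{s_{12}}\Big].$$
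The remaining case follows from $A(3,2,1)=-A(1,2,3)$. Using $\sum s_{ij}=1$, all four become
$$A(1,2,3)=\frac{BH}{S_3}\frac{s_{13}}{E_1E_3},\qquad H=\begin{cases}-S_2&\text{all normal},\\ s_{ij}+s_{ik}-s_{ij}s_{ik}&\text{only }i\text{ normal}.\end{cases}\tag{11}$$
One has $\sum H^2=1+s_{12}^4+s_{23}^4+s_{13}^4$, as in the known squared amplitudes [13].

Let gluon 1 be the exchanged one. Then
$$E_1=-\tfrac12,\quad s_{23}=2,\quad s_{12}=-\tau,\quad s_{13}=\tau-1.$$
The first pair emits the final gluon $b$. By Eq. (9) it supplies $\mathbf e_1=\tilde{\mathbf e}_b$ and the colour matrix $\delta^{b1}/3+d^{b1e}T^e$. We use
$$d^{bde}T^eYT^d=\tfrac12\big({\rm Tr}(T^bY)+T^b{\rm Tr}Y\big)-\tfrac13\{T^b,Y\}.$$
In the octet term, orderings with gluon 1 at an end acquire a factor $5/6$, and those with gluon 1 in the middle cancel. With $\nu=\tau(1-\tau)$, the residue is
$$R=\frac{4BH}{S_3}\,G,\qquad G=\frac{(2-\nu)F_1+(1-\nu)F_8}{2+\nu}.\tag{12}$$
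The colour sum is 24, and the three lines carry a factor $1/3!$. Hence
$$\frac18\sum|R|^2=6\,\frac{9-2\nu+\nu^2}{\nu}\,G^2\qquad(ggg).\tag{13}$$

For $q\bar qg$, both vertices are given by Eq. (9), and the $q\bar q$ pair has invariant mass squared 2. Then $|R|=\frac12|F_1+F_8||\mathbf J\cdot\mathbf e|$, where $\mathbf J=\bar u\boldsymbol\gamma v$ is the light-quark current. With the colour sum 4 and $\sum|\mathbf J\cdot\mathbf e|^2=8(1-2\nu)$,
$$\frac18\sum|R|^2=n_l(F_1+F_8)^2(1-2\nu)\qquad(q\bar qg).\tag{14}$$

### 3.2 Light-quark exchange

Take $x_{\bar q}=1/2$ and $x_g=1-\tau/2$. The exchanged quark, of momentum $\ell=p-k_{\bar q}$, scatters with $s=2$ and $u=-\tau$. Contracting Eq. (10) with the colour of the first pair gives
$$R=F_V\frac{1+4\tau}{3(2-\tau)}\,\epsilon_{ij}\,\bar u\Big[\frac{\not e(\not\ell+\not p)\gamma^j}{2}-\frac{\gamma^j(\not\ell-\not k_g)\not e}{\tau}\Big]\not\ell\,\gamma^iv.\tag{15}$$

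For a right-handed quark, the first pair has spin $+1$ along $\boldsymbol\ell$ and contributes a factor 2 to $|R|^2$. The bracket is the crossed $\gamma^*\to q\bar qg$ amplitude:

- One gluon helicity requires the second pair to have spin $-1$ along $\boldsymbol\ell$. Its square is $2/\tau$.
- The other requires spin $+1$ along $\mathbf k_q$. Its square is $2(1+\tau)^2/\tau$.

The angle $\vartheta$ between these two axes obeys $\cos^2(\vartheta/2)=2\tau/(1+\tau)$. The spin projections $-1,0,+1$ along $\boldsymbol\ell$ therefore give
$$\frac2\tau\big\{1+(1-\tau)^2,\ \ 4\tau(1-\tau),\ \ 4\tau^2\big\}.$$
The tensor $\epsilon_{ij}$ weights them by $\{1,0,0\}$ for $0^{++}$ and by $\{\frac1{30},\frac1{10},\frac15\}$ for $2^{++}$. Summing two lines, two quark helicities and colour,
$$\frac18\sum|R|^2=\frac89n_lF_V^2\frac{(1+4\tau)^2}{\tau(2-\tau)^2}\times\begin{cases}2-2\tau+\tau^2&(0^{++}),\\ (2+10\tau+13\tau^2)/30&(2^{++}).\end{cases}\tag{16}$$

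### 3.3 Charm exchange

In $cc\bar c\to cg$ the gluon has $E=2/3$, and the outgoing charm spinor is $\sqrt{4/3}\,(\zeta,-\boldsymbol\sigma\cdot\mathbf n\,\zeta/2)$.

For a triplet pair with polarization $\boldsymbol\varepsilon$, Eq. (10) applies with $s'=2$ and $u'=-2/3$. The abelian amplitude reduces to $\sqrt{4/3}\,\zeta^\dagger\varepsilon^iw^i\xi$, where
$$w^i=2e^i+i\boldsymbol\sigma\cdot(\hat{\boldsymbol\imath}_\perp\times\mathbf e)$$
and $\hat{\boldsymbol\imath}_\perp$ is the part of the $i$-th unit vector transverse to $\mathbf n$. For a singlet pair, Eq. (9) applies with $\mathbf j\cdot\tilde{\mathbf e}=-i\sqrt3g\,\zeta^\dagger\boldsymbol\sigma\cdot\mathbf e\,T^b\xi$. The sum is
$$-\frac{ig^3}{\sqrt3}\Big[3\{T^a,T^b\}\otimes\boldsymbol\sigma\cdot\mathbf e\,T^b+\sigma^iT^b\otimes w^i(3T^bT^a-T^aT^b)\Big],\tag{17}$$
where the left factors act on the annihilating pair.

Write the second annihilation as $\eta^\dagger Z\,T^c\zeta$ and apply Eq. (2). The two terms of Eq. (17) have the following traces:

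| | $(c_+,c_-)/\delta^{ac}$ | $(s_-,s_+)/{\rm Tr}(Z\boldsymbol\sigma\cdot\mathbf e)$ |
|---|---|---|
| first term | $(13/12,\,-1/12)$ | $(1,\,3)$ |
| second term | $(-11/12,\,11/12)$ | $(-1,\,1)$ |

For both spins, the bracket in Eq. (17) thus becomes $\delta^{ac}h\,{\rm Tr}(ZW)$, with $h$ given by Eq. (6) and $W=w^i\epsilon_{ij}\sigma^j$.

Charm and anticharm exchange have the same pole and add coherently. By charge conjugation, the $d^{abc}$ terms cancel and the others double. Inserting the tree amplitudes for $c\bar c\to q\bar q$ and $c\bar c\to g_bg_c$ gives
$$\tilde R_{q\bar qg}=-h\,{\rm Tr}\big[\boldsymbol\sigma\cdot(\mathbf J_\perp+\tfrac34\mathbf J_\parallel)\,W\big],\qquad\tilde R_{ggg}=-\tfrac23\,y\,h\,{\rm Tr}[Z_gW].\tag{18}$$
Here $\perp$ and $\parallel$ refer to the direction of the first gluon $a$, and
$$y=\tfrac34(x_c-x_b),\qquad Z_g=i(\mathbf e_c\times\mathbf e_b)\cdot(\mathbf n_b-\mathbf n_c)+\boldsymbol\sigma\cdot\mathbf V,$$
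$$\mathbf V=(\mathbf n_b\cdot\mathbf e_c)\mathbf e_b+(\mathbf n_c\cdot\mathbf e_b)\mathbf e_c-(\mathbf e_b\cdot\mathbf e_c)(\mathbf n_a+\mathbf n_b+\mathbf n_c).$$

In the $c\bar c$ rest frame the quark velocity is $1/2$, and $y=\frac12\cos\theta$. Normalize ${\rm Tr}\,W^\dagger W=2$ and consider transverse triplet (T), longitudinal triplet (L) and singlet (S) states. These do not interfere after the azimuthal and polarization sums.

The quantity $\frac23\sum|{\rm Tr}Z_gW|^2$ is the polarized $e^+e^-\to\gamma\gamma$ squared amplitude. For T, L and S it equals
$$\frac{2(1-\cos^4\theta)}{(1-y^2)^2},\qquad\frac{3(1+\sin^4\theta)}{(1-y^2)^2},\qquad\frac{12}{(1-y^2)^2}.$$
The squared $q\bar q$ trace averages to $64/9$, $16/3$ and $0$. Hence $\frac1{12}\int d\tau\sum|\tilde R|^2=h^2\Omega$, with
$$\Omega_T=\frac{64n_l}{27}+\frac{158}3\ln3-\frac{520}9,\qquad\Omega_L=\frac{16n_l}9+64-58\ln3,\qquad\Omega_S=\frac{16}3-4\ln3.\tag{19}$$

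For $0^{++}$, $W=\boldsymbol\sigma\cdot\mathbf e$, and the total is $2\Omega_T$. For $2^{++}$ and positive gluon helicity, $W=(2+\boldsymbol\sigma\cdot\mathbf n)\sigma^j\epsilon_{ji}e^i$. The states $J_z=2,1,0$ then give $9\Omega_T$, $\frac12(4\Omega_L+\Omega_S)$ and $\frac16\Omega_T$. Doubling for helicity and averaging over five states gives
$$\tfrac{11}3\Omega_T+\tfrac45\Omega_L+\tfrac15\Omega_S.\tag{20}$$

### 3.4 End points and the nonlocal width

Equations (13) and (16) have logarithmic end points, where two lines $x=1/2$ meet. There both pairs decay into two partons, and two nearly collinear partons $\ell_1,\ell_2$ merge. A similar configuration occurs in double parton scattering [14].

Let $\pm\boldsymbol\kappa$ be the transverse momenta of the two partons with $x\simeq1/2$, so that $\tau\simeq\kappa^2/(2m^2)$. The merged parton is on shell. If $\ell_1$ carries its light-cone fraction $\beta\simeq1/2$, then
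$$(1-\beta)\ell_1^2+\beta\ell_2^2=-(\boldsymbol\kappa-\mathbf q_\perp)^2,\qquad\frac1{\ell_1^2\ell_2^2}=-\frac1{(\boldsymbol\kappa-\mathbf q_\perp)^2}\Big[\frac\beta{\ell_1^2}+\frac{1-\beta}{\ell_2^2}\Big].$$

The two terms are the two singular lines. Their Fourier transforms along the axis are supported on $z>0$ and $z<0$, so they do not interfere after the $\Delta$ integration. The merging vertex is linear in $\boldsymbol\kappa-\mathbf q_\perp$. The factor $\boldsymbol\kappa/\kappa^2$ in each residue is therefore replaced by $(\boldsymbol\kappa-\mathbf q_\perp)/(\boldsymbol\kappa-\mathbf q_\perp)^2$. The reversal argument after Eq. (7) still holds, with $\boldsymbol\kappa$ reversed as well.

In transverse position space, this factor multiplies $\Phi$ by $i\boldsymbol\rho/(2\pi\rho^2)$. Choose $v^2\ll\tau_0\ll1$. The cut $\kappa<\kappa_0$ is equivalent to $\rho>\rho_0=2e^{-\gamma_E}/\kappa_0$, because $\int_\varepsilon^\infty J_0^2(t)\,dt/t\to\ln(2/\varepsilon)-\gamma_E$. Parseval's theorem then gives
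$$\int_0^{\tau_0}\frac{d\tau}\tau\int_0^\infty dr\,\Phi^2\ \longrightarrow\ \int_0^\infty dz\int_{\rho>\rho_0}\frac{d^2\rho}{\pi\rho^2}\Phi^2=\int_0^\infty dr\,\Phi^2\ln\frac{4r^2}{\rho_0^2}.$$
Adding the region $\tau>\tau_0$ cancels $\tau_0$. Each end point thus contributes
$$\int_0^1\frac{d\tau}\tau\ \longrightarrow\ L=\ln\big(2e^{2\gamma_E}m^2r^2\big).\tag{21}$$

The remaining integrals are elementary. Our first main result is
$$\begin{aligned}\Gamma^{0^{++}}_{\rm nl}=K\int_0^\infty dr\Big\{&\Big(108L-\frac{449}3+\frac{640}9\ln2\Big)F_1^2+\Big(108L-242+\frac{524}3\ln2\Big)F_1F_8\\&+\big(27L-98+91\ln2\big)F_8^2+\frac{2n_l}3(F_1+F_8)^2\\&+\frac{4n_l}9\big(L+177-225\ln2\big)F_V^2+\Big(\frac{128n_l}{27}+\frac{316}3\ln3-\frac{1040}9\Big)h^2\Big\},\end{aligned}\tag{22}$$
$$\Gamma^{2^{++}}_{\rm nl}=K\int_0^\infty dr\Big\{\frac{2n_l}{135}\big(L+5397-7353\ln2\big)F_V^2+\Big(\frac{4096n_l}{405}+\frac{6566}{45}\ln3-\frac{21544}{135}\Big)h^2\Big\}.\tag{23}$$
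Since $r\sim1/(mv)$, these have the scaling stated in Eq. (1).

### 3.5 The local coefficients

By Eq. (7), the local term needs the finite part on each line. This is the real part of the static integral for either sign of $i0$. The signs matter only where two lines cross, which happens in three ways:

- Two lines with $x=1/2$ meet on the boundary, where the sign-dependent term vanishes in dimensional regularization.
- Two lines with $x=2/3$ meet at $x_a=x_b=x_c$, where $\tilde R_{ggg}=0$ because $y=0$.
- A line with $x=1/2$ meets a line with $x'=2/3$ in the interior.

The last case is the master integral $I_6$ of Ref. [7]. Sec. 2 showed that its two propagators never occur in one diagram. One belongs to the amplitude and the other to its conjugate, so their $i0$ signs are opposite.

Let $\Lambda={\rm Li}_2(\frac13)-{\rm Li}_2(-\frac13)$. The principal value over the Dalitz region is
$${\rm PV}\int\frac{dx\,dx'}{(1-2x)(2-3x')}={\rm PV}\int_0^1\frac{\ln t\,dt}{1-9t^2}=\frac\Lambda6-\frac{\pi^2}{12}.$$
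The product of the two delta functions adds $+\pi^2/6$ for opposite signs and $-\pi^2/6$ for equal signs. In the normalization of Ref. [7], $m_H^2I_6$ is $-16\pi$ times the total:
$$m_H^2I_6=-\frac{8\pi}3\Lambda+\begin{cases}4\pi^3&\text{equal signs},\\-4\pi^3/3&\text{opposite signs}.\end{cases}\tag{24}$$
Ref. [7] uses the first value, whereas the decay rate requires the second. The correction is $\Lambda\to\Lambda+2\pi^2$ in the contribution of $I_6$.

The coefficient of $I_6$ is fixed by the residues at the crossing. The $\Lambda$ term in the width is
$$\frac{\pi^2\alpha_s^5}{m^8}\,\mathcal C\,\Lambda,\qquad\mathcal C=\frac1{24}\sum{\rm Re}\,R\tilde R^*,$$
with the sum running over all crossings and the wave functions taken at $r=0$. We place the parton with $x=2/3$ along $\hat{\mathbf z}$ and the one with $x=1/2$ along $\hat{\mathbf x}$. The third has direction $(-\frac35,0,-\frac45)$.

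**The $q\bar qg$ crossing.** Use the $\sigma_x$ eigenbasis in which $\sigma_z$ is real. For a right-handed quark, the Weyl spinors of $\bar q$ and $q$ are $(1,0)$ and $(1,-2)/\sqrt3$, and $\mathbf J=(1,2i,-2)/\sqrt3$.

Equation (15) at $\tau=2/3$ and Eq. (18) give $R=-\frac{11}{12}F_VY_e$ and $\tilde R=-2h\tilde Y_e$. Set $b_j=\epsilon_{zj}-i\epsilon_{yj}$ and $b_\pm=b_z\pm ib_y$. For $\mathbf e=\hat{\mathbf x},\hat{\mathbf y}$,
$$\sqrt3\,Y_x=b_++2b_--2b_x,\qquad\sqrt3\,\tilde Y_x=2\epsilon_{xx}-\epsilon_{yy}+6i\epsilon_{xy}-3\epsilon_{xz},$$
$$\sqrt3\,Y_y=2i(b_x+b_+-b_-),\qquad\sqrt3\,\tilde Y_y=4i\epsilon_{yy}-2i\epsilon_{xx}+3\epsilon_{xy}-3\epsilon_{yz}.$$
The sum $\sum_eY_e\tilde Y_e^*$ is $10/3$ for $0^{++}$ and averages to $19/9$ for $2^{++}$. With two crossings, two helicities and the colour sum 4,
$$\mathcal C_{q\bar qg}=\frac{110}{27}n_lF_Vh\quad(0^{++}),\qquad\mathcal C_{q\bar qg}=\frac{76}{27}n_lh^2\quad(2^{++}).\tag{25}$$

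**The $ggg$ crossing.** Take $x_a=2/3$, $x_b=1/2$ and $\mathbf N=\hat{\mathbf y}$, and set $(2,3)=(c,a)$ in Eq. (11). Then $\tau=1/3$ and $B/S_3=3/4$, so that
$$R=3GH,\qquad\tilde R=-\tfrac13h\,\mathbf e_a\cdot\mathbf V,\qquad G=\frac{163\phi_6+29\phi_3}{120}.$$

| $(\mathbf e_b,\mathbf e_c,\mathbf e_a)$ | $tNN$ | $NtN$ | $NNt$ | $ttt$ |
|---|---|---|---|---|
| $H$ | $16/9$ | $8/3$ | $7/3$ | $-11/9$ |
| $\mathbf e_a\cdot\mathbf V$ | $4/5$ | $-4/5$ | $-2/5$ | $-2/5$ |

The six crossings cancel the factor $1/3!$, and the colour sum is 24. Therefore
$$\mathcal C_{ggg}=\frac{52}{45}\,G\,h\quad(0^{++}),\qquad\mathcal C_{ggg}=0\quad(2^{++}).\tag{26}$$

We now divide by the corresponding terms of Eq. (3), using only the $gg$ part for $2^{++}$ as in Ref. [7]. This gives our second main result, $X_i\to X_i+2\pi^2\lambda_i$, with
$$\lambda_1=\frac{2119}{2178}+\frac{125}{99}n_l,\quad\lambda_2=\frac{377}{109350}+\frac{55}{6561}n_l,\quad\lambda_{\rm mix}=\frac{15197}{133650}+\frac{65}{243}n_l,\quad\lambda_3=\frac{11495}{21168}n_l.\tag{27}$$
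The scale logarithms are unchanged. At $\mu=m_H$, the corrected coefficients are
$$\begin{aligned}X_1&=104.69-1.852\,n_l,&X_2&=34.63-2.023\,n_l,\\X_{\rm mix}&=57.22-1.862\,n_l,&X_3&=12.61+6.991\,n_l-1.994\,n_l^2.\end{aligned}\tag{28}$$

### 3.6 Checks

The dilogarithms in Ref. [7] do not depend on the prescription, so they test our residues against an independent full calculation.

1. The coefficients of $n_l\Lambda$ in $X_1$, $X_2$ and $X_{\rm mix}$ are printed there as $125/99$, $55/6561$ and $65/243$. These are the values in Eq. (27).

2. Virtual terms cancel in $X_1+X_2-2X_{\rm mix}$. The printed $n_l$-independent coefficient of ${\rm Li}_2(-\frac13)$ in this combination is
$$\frac{35297}{2904}+\frac{361417}{437400}-\frac{1223329}{89100}=-\frac{4954768}{6615675}.$$
This equals $-(\lambda_1+\lambda_2-2\lambda_{\rm mix})$ at $n_l=0$.

3. The one-loop $q\bar q$ function of Ref. [4] contains $\frac{315}{64}{\rm Li}_2(-\frac53)-\frac{263}{64}{\rm Li}_2(-\frac13)$. The term $\frac{45}7n_l{\rm Li}_2(-\frac53)$ in $X_3$ fixes its weight to be $\frac{64}{49}n_l$. The real-emission coefficient of $n_l{\rm Li}_2(-\frac13)$ is then
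$$-\frac{17873}{3024}+\frac{263}{49}=-\frac{11495}{21168},$$
in agreement with $\lambda_3$.

The combination discussed in Sec. 1 becomes $24.87-0.15\,n_l$, which is positive for $n_l=3$. Its small negative $n_l$ term is allowed because a finite part is not itself a rate. At small $v$, the $q\bar qg$ rate is dominated by the positive term $\Gamma_{\rm nl}$.

## 4 Numerical results

We use the inputs of Ref. [7]: $m_H=6847$ MeV, $n_l=3$, equal $0^{++}$ matrix elements ($\sqrt6\phi_6=\phi_3$), and $\alpha_s=0.2430$, $0.1960$, $0.1662$ at $\mu=2m$, $4m$, $8m$. We quote $\mathcal R_{\rm LH}=\Gamma(T_{4c}\to{\rm LH})\,\mathcal B(T_{4c}\to2J/\psi)$, obtained by rescaling their LO values.

The local correction needs no new input. The nonlocal term needs the shape of the wave function. As an illustration, take
$$\Psi\propto\exp\Big[-\sum_i(\mathbf x_i-\mathbf x_{\rm cm})^2/(2r_0^2)\Big],\qquad mr_0=2.5,$$
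which corresponds to an rms interquark distance of 0.5 fm. Then $F^2\propto e^{-r^2/r_0^2}$ and $h^2\propto e^{-3r^2/(4r_0^2)}$, and $L$ averages to $\ln(e^{\gamma_E}m^2r_0^2/2)=1.72$. Equations (22) and (23) give
$$\frac{\Gamma_{\rm nl}}{\Gamma_{\rm LO}}=46.9\,\alpha_s\quad(0^{++}),\qquad\frac{\Gamma_{\rm nl}}{\Gamma_{\rm LO}}=5.6\,\alpha_s\quad(2^{++}).$$

**Table 1.** $\mathcal R_{\rm LH}$ in units of $10^{-5}$ MeV.

| State | Approximation | $\mu=2m$ | $\mu=4m$ | $\mu=8m$ |
|---|---|---|---|---|
| $0^{++}$ | LO | 8.23 | 3.48 | 1.80 |
| | NLO of Ref. [7] | 18.66 | 9.55 | 5.57 |
| | corrected local NLO | 30.6 | 13.6 | 7.3 |
| | with $\Gamma_{\rm nl}$ (Gaussian) | 124 | 46 | 21 |
| $2^{++}$ | LO | 9.31 | 3.94 | 2.04 |
| | NLO of Ref. [7] | −2.03 | 2.91 | 2.83 |
| | corrected local NLO | 3.85 | 4.92 | 3.72 |
| | with $\Gamma_{\rm nl}$ (Gaussian) | 16.6 | 9.3 | 5.6 |

The corrected local $2^{++}$ result is positive at all three scales and depends much less on $\mu$. In the Gaussian model, the nonlocal term is comparable to the LO width for $2^{++}$. For $0^{++}$ it is about nine times the LO width at $\mu=m_H$, mainly because of gluon exchange.

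The rows containing $\Gamma_{\rm nl}$ are only estimates, since they depend on the model and $v$ is not very small for charm. We have not computed the $O(\alpha_s)$ correction to $\Gamma_{\rm nl}$. It is of order $\alpha_s^6/v$, comparable to $\Gamma_{\rm loc}$ when $\alpha_s\sim v$, and is needed to reduce the scale dependence of these rows.

## 5 Conclusion

At order $\alpha_s^5$, the light hadron width of a fully charm tetraquark is not determined by the wave function at the origin. On-shell gluon, light-quark and charm exchange give the nonlocal terms (22) and (23), which exceed the local NLO terms by a factor of order $1/v$. The same exchanges shift the local coefficients by Eq. (27). The shift reverses the sign of the $2^{++}$ correction at $\mu=m_H$ and removes the negative width at $\mu=m_H/2$. The other local terms are taken from Ref. [7] and have not been recomputed. The diphoton width has no three-parton cut at NLO, so the ratio of the hadronic and diphoton widths is sensitive to the size of the tetraquark.
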